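\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Haus}{\mathcal{H}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[An explicit non-removable set]
{An explicit non-removable Cantor set for quasiconformal and locally
biLipschitz mappings in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bishop proved that a totally disconnected compact set in $\R^3$ can be
non-removable for locally biLipschitz and for quasiconformal
homeomorphisms, and that the set and its image can both have zero measure
for any given gauge $\varphi(t)=o(t^2)$. We give a short proof in which the
homeomorphism is written in closed form, using two monotone functions of one
variable. The proof works in every dimension $d\geq 2$, with biLipschitz
constant as close to $1$ as desired.
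\end{abstract}

\maketitle

\section{Statement of results}\label{statement}

How small can a compact set $E\subset\R^3$ be, if some homeomorphism of
$\R^3$ is quasiconformal off $E$ without being quasiconformal everywhere?
Such a set is called non-removable. Bishop \cite{Bishop98} showed by an
inductive geometric construction that $E$ can be totally disconnected and of
Hausdorff dimension $2$. The aim of this note is to replace that
construction by a formula.

Let $f$ be a homeomorphism of $\R^d$ onto itself and let $\Omega\subset\R^d$
be open. We call $f$ \emph{quasiconformal} on $\Omega$ if the quantity
\begin{equation}\label{dilatation}
\limsup_{r\to0}
\frac{\max_{|q-p|=r}|f(q)-f(p)|}{\min_{|q-p|=r}|f(q)-f(p)|}
\end{equation}
is bounded for $p\in\Omega$. We call $f$ \emph{locally $M$-biLipschitz} on
$\Omega$ if each point of $\Omega$ is the center of a ball $B$ such that
\[
M^{-1}|q-q'|\leq|f(q)-f(q')|\leq M|q-q'|,\qquad q,q'\in B.
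\]
In that case \eqref{dilatation} is at most $M^2$ on $\Omega$. So the
following theorem gives a set which is non-removable for both classes of
maps.

\begin{thm}[Bishop]\label{main}
Let $M>1$ and let $\varphi\geq0$ satisfy $\varphi(t)=o(t^2)$ as $t\to0$.
There are a totally disconnected compact set $E\subset\R^3$ and a
homeomorphism $f$ of $\R^3$ onto itself such that
\begin{enumerate}
\item $f$ is locally $M$-biLipschitz on $\R^3\setminus E$;
\item $f$ is not quasiconformal, and so not locally biLipschitz, on $\R^3$;
\item $\Haus^\varphi(E)=\Haus^\varphi(f(E))=0$.
\end{enumerate}
\end{thm}

This is Theorem 1.1 of \cite{Bishop98}, with the small addition that $M$ may
be prescribed. As usual, $\Haus^\varphi(A)=0$ means that for each $\delta>0$
the set $A$ has a cover by balls of radii $r_j\leq\delta$ with
$\sum_j\varphi(r_j)<\delta$. One cannot take $\varphi(t)=t^2$, since compact
sets of $\sigma$-finite area are removable for quasiconformal maps of $\R^3$
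(Theorem 35.1 of \cite{Vaisala71}).

Our map is
\begin{equation}\label{formula}
f(x,y,z)=\Bigl(x,\;y,\;z+\epsilon\,h\bigl(z+h(y+c(x))\bigr)\Bigr),
\end{equation}
where $c$ is the Cantor function of a thin Cantor set, and $h$ is the
indefinite integral of the indicator of a Cantor set of positive length. The
deepest fact needed to check that it works is Lebesgue's differentiation
theorem on the line. By comparison, the proof in \cite{Bishop98} is a
limiting process which uses folded ``flexible'' surfaces, the annulus
theorem, Hamiltonian paths through collections of cubes, and the theorem of
Dacorogna and Moser on prescribed Jacobians.

Two earlier ideas go into \eqref{formula}. The first is to make a
non-removable set by adding to the identity a function which is singular in
one direction. This is classical for the product of a Cantor set with an
interval or a square (see \cite{Carleson51}, \cite{Gehring60},
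\cite{KaufmanWu96} and Section 1 of \cite{Bishop98}). In the plane, Kaufman
\cite{Kaufman84} found non-removable graphs inside such products; see
\cite{Bishop94} for other planar examples.

The second idea is taken from a recent paper of Ntalampekos
\cite{Ntalampekos26}, which is the closest source for our method. He proves
that a compact set in $\R^d$ which is non-removable for continuous $W^{1,d}$
functions has a totally disconnected compact subset with the same property
(Theorem 1.1 and Corollary 1.4 there). To shrink the set he composes with an
increasing $1$-Lipschitz function which is locally constant off a closed,
totally disconnected subset of the line, and he does so once for each
coordinate. Our function $h$ is used in this way. His theorem concerns
real-valued functions with gradient in $L^d$, and the consequences he states
for homeomorphisms are planar. The observation made here is that the device,
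applied to the function $c(x)$, gives a function which is Lipschitz in $y$
and $z$ on all of $\R^3$. This is what allows it to be turned into a
homeomorphism that is locally biLipschitz off the exceptional set. No result
from the papers just cited is used in our proofs.

The dimension only affects how many times $h$ is applied.

\begin{cor}\label{dim-cor}
Theorem \ref{main} holds in $\R^d$ for every $d\geq2$, with the hypothesis
$\varphi(t)=o(t^{d-1})$.
\end{cor}

We also recover the fact, noted in \cite{Bishop98}, that the example is
non-removable for Sobolev spaces of every exponent.

\begin{cor}\label{sob-cor}
For the set $E$ constructed below, there is a bounded continuous function on
$\R^3$ which is locally $2$-Lipschitz off $E$ but does not belong to
$W^{1,1}_{\mathrm{loc}}(\R^3)$.
\end{cor}

Bishop's paper also contains results on approximating diffeomorphisms and on
weakly porous and product sets. These come from variants of his construction
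and are not reproved here.

The remaining sections are arranged as follows.
\begin{description}
\item[Section 2] We define $c$ and $h$ and describe the idea in the plane.
\item[Section 3] We define $E$ and $f$ in $\R^3$ and prove (1) and (2).
\item[Section 4] We prove (3).
\item[Section 5] We prove the two corollaries.
\end{description}

\section{Two staircases and the example in $\R^2$}\label{plane}

Let $\ell_0=1$ and let $\ell_1,\ell_2,\dots$ be positive numbers with
$\ell_n\leq\ell_{n-1}/3$. Any such sequence will do until Section
\ref{small}. Starting from $K_0=[0,1]$, form $K_n$ by keeping the closed
interval of length $\ell_n$ at each end of each component of $K_{n-1}$. Put
$K=\bigcap_nK_n$. Let $\mu$ be the probability measure on $K$ which gives
mass $2^{-n}$ to each of the $2^n$ components of $K_n$, and set
$c(t)=\mu((-\infty,t])$. Since $\mu$ has no atoms, $c:\R\to[0,1]$ is
continuous. It is locally constant off $K$, and
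\begin{equation}\label{steep}
c(0)=0,\qquad c(\ell_n)=2^{-n},\qquad \ell_n\leq3^{-n}.
\end{equation}

Next fix a Cantor set $H\subset[0,1]$ of positive Lebesgue measure, and put
\[
h(t)=\int_{-\infty}^t\chi_H(s)\,ds.
\]
Then $h:\R\to[0,1]$ is nondecreasing, $1$-Lipschitz and locally constant off
$H$. By Lebesgue's differentiation theorem we can fix a point $a\in H$ with
\begin{equation}\label{density}
h'(a)=1.
\end{equation}

It helps to look at the plane first, although the proof does not depend on
this paragraph. The function $(x,y)\mapsto c(x)$ has its singularities on
the vertical lines $K\times\R$. The function $h(y+c(x))$ is still singular,
by \eqref{steep} and \eqref{density}. However, it is locally independent of
$x$ except where both $x\in K$ and $y+c(x)\in H$, and these points form a
sheared copy of the Cantor set $K\times H$. The only cost is a dependence on
$y$, and this is Lipschitz. In $\R^3$ the same function has its
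singularities on lines parallel to the $z$-axis, and a second use of $h$
breaks up those lines too.

\section{The example in $\R^3$}\label{space}

Choose $0<\epsilon<1/2$ with $(1-2\epsilon)^{-1}\leq M$. Define
\[
v(x,y)=h(y+c(x)),\qquad u(x,y,z)=h(z+v(x,y)),
\]
\[
f(x,y,z)=\bigl(x,\,y,\,z+\epsilon u(x,y,z)\bigr),
\]
\[
E=\{(x,y,z):\ x\in K,\ \ y+c(x)\in H,\ \ z+v(x,y)\in H\}.
\]
The functions $v$ and $u$ are continuous. Applying the Lipschitz bound for
$h$ twice gives
\begin{equation}\label{lip}
|u(x,y,z)-u(x,y',z')|\leq|y-y'|+|z-z'|.
\end{equation}

\medskip
{\bf Step 1: $E$ is a Cantor set and $f$ is a homeomorphism.}
The map
\[
S(x,y,z)=\bigl(x,\ y+c(x),\ z+v(x,y)\bigr)
\]
is a homeomorphism of $\R^3$, with inverse
\[
S^{-1}(X,Y,Z)=\bigl(X,\ Y-c(X),\ Z-h(Y)\bigr).
\]
Hence $E=S^{-1}(K\times H\times H)$ is compact and totally disconnected.
Substitution shows that $f=S^{-1}\circ G\circ S$, where
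\[
G(X,Y,Z)=(X,\ Y,\ Z+\epsilon h(Z)).
\]
Since $Z\mapsto Z+\epsilon h(Z)$ is an increasing homeomorphism of $\R$,
both $G$ and $f$ are homeomorphisms of $\R^3$ onto itself.

\medskip
{\bf Step 2: $f$ is locally $M$-biLipschitz off $E$.}
At a point $(x_0,y_0,z_0)\notin E$, one of the three conditions defining $E$
fails. By continuity, there is a ball $B$ centered at this point such that
\begin{itemize}
\item if $x_0\notin K$, then $c(x)$ is constant on $B$;
\item if $y_0+c(x_0)\notin H$, then $v(x,y)$ is constant on $B$;
\item if $z_0+v(x_0,y_0)\notin H$, then $u(x,y,z)$ is constant on $B$.
\end{itemize}
In each case $u(x,y,z)=u(x_0,y,z)$ on $B$. So \eqref{lip} gives
$|u(q)-u(q')|\leq2|q-q'|$ for $q,q'\in B$, and by the triangle inequality
\[
(1-2\epsilon)|q-q'|\leq|f(q)-f(q')|\leq(1+2\epsilon)|q-q'|.
\]
As $1+2\epsilon\leq(1-2\epsilon)^{-1}\leq M$, this proves (1).

\medskip
{\bf Step 3: $f$ is not quasiconformal.}
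Let $p=(0,a,a-h(a))$ and let $e_1,e_2,e_3$ be the standard basis. Then
$u(p+te_1)=g(c(t))$, where
\[
g(s)=h\bigl(a-h(a)+h(a+s)\bigr).
\]
By \eqref{density} and the chain rule, $g'(0)=h'(a)^2=1$. Using
\eqref{steep}, we get for all large $n$
\begin{equation}\label{jump}
u(p+\ell_ne_1)-u(p)=g(2^{-n})-g(0)\geq2^{-n-1}.
\end{equation}
On the other hand, \eqref{lip} gives
$|f(p+\ell_ne_3)-f(p)|\leq2\ell_n\leq2\cdot3^{-n}$. Therefore
\[
\frac{|f(p+\ell_ne_1)-f(p)|}{|f(p+\ell_ne_3)-f(p)|}
\geq\frac{\epsilon\,2^{-n-1}}{2\cdot3^{-n}}
=\frac\epsilon4\Bigl(\frac32\Bigr)^n\longrightarrow\infty.
\]
Thus \eqref{dilatation} is infinite at $p$, which proves (2).

\section{Making $E$ and $f(E)$ small}\label{small}

Because $\varphi(t)=o(t^2)$, we can choose the lengths
$\ell_n\leq\ell_{n-1}/3$ successively so that
\[
\varphi(\ell_n)\leq4^{-n}\ell_n^2,\qquad n\geq1.
\]
The functions $c$, $v$ and $u$ take values in $[0,1]$, so
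$E\subset K\times[-1,1]^2$. The map $f$ changes only the last coordinate,
and by less than $1$. Hence
\[
E\cup f(E)\subset K\times[-2,2]^2.
\]
For each of the $2^n$ components $I$ of $K_n$, the slab $I\times[-2,2]^2$ is
covered by at most $(5/\ell_n)^2$ cubes of side $\ell_n$. Each cube lies in
a ball of radius $\ell_n$. For this cover of $E\cup f(E)$,
\[
\sum_j\varphi(r_j)\leq2^n\cdot25\,\ell_n^{-2}\,\varphi(\ell_n)
\leq25\cdot2^{-n}.
\]
Letting $n\to\infty$ gives (3) and completes the proof of Theorem
\ref{main}. \qed

\section{Other dimensions and Sobolev functions}\label{cors}

\begin{proof}[Proof of Corollary \ref{dim-cor}]
Take $0<\epsilon<1/d$ with $(1-d\epsilon)^{-1}\leq M$. For $x\in\R^d$ define
\[
u_1=c(x_1),\qquad u_k=h(x_k+u_{k-1})\quad(2\leq k\leq d),
\]
\[
S(x)=(x_1,\ x_2+u_1,\ \dots,\ x_d+u_{d-1}).
\]
Each $u_k$ depends only on $x_1,\dots,x_k$, so $S$ is a homeomorphism. Put
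$E=S^{-1}(K\times H^{d-1})$ and $f(x)=x+\epsilon u_d(x)e_d$. As in Step 1,
$E$ is a Cantor set, and $f$ is conjugate by $S$ to the homeomorphism
$X\mapsto X+\epsilon h(X_d)e_d$.

Near any point outside $E$, one of the functions $u_k$ is constant. There
$u_d$ depends only on $x_{k+1},\dots,x_d$, and it is $1$-Lipschitz in each
of these variables. So $u_d$ is locally $d$-Lipschitz off $E$, which gives
(1).

At $p=S^{-1}(0,a,\dots,a)$ we have $u_d(p+te_1)=g_d(c(t))$, where $g_1(s)=s$
and $g_k(s)=h(p_k+g_{k-1}(s))$. Since $p_k+g_{k-1}(0)=a$ for each $k\geq2$,
the chain rule gives $g_d'(0)=1$. Now Step 3, with $e_d$ in place of $e_3$,
gives (2).

Finally, $E\cup f(E)\subset K\times[-2,2]^{d-1}$, and this set is covered by
at most $2^n(5/\ell_n)^{d-1}$ balls of radius $\sqrt d\,\ell_n$. Choosing
the lengths so that $\varphi(\sqrt d\,\ell_n)\leq4^{-n}\ell_n^{d-1}$ gives
(3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{sob-cor}]
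The function $u$ is bounded and continuous, and by Step 2 it is locally
$2$-Lipschitz off $E$. Its distributional derivative $\partial_xu$ vanishes
off the closed set $K\times\R^2$, which has zero volume. If this derivative
were a locally integrable function it would therefore be zero, and $u$ would
not depend on $x$. This contradicts \eqref{jump}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bishop94}
C.~J. Bishop, \emph{Some homeomorphisms of the sphere conformal off a
curve}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{19} (1994), 323--338.

\bibitem{Bishop98}
C.~J. Bishop, \emph{Non-removable sets for quasiconformal and locally
biLipschitz mappings in $\R^3$}, Stony Brook IMS Preprint 1998/6,
arXiv:math/9806015.

\bibitem{Carleson51}
L.~Carleson, \emph{On null-sets for continuous analytic functions},
Ark. Mat. \textbf{1} (1951), 311--318.

\bibitem{Gehring60}
F.~W. Gehring, \emph{The definitions and exceptional sets for quasiconformal
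mappings}, Ann. Acad. Sci. Fenn. Ser. A I, no.~281 (1960).

\bibitem{Kaufman84}
R.~Kaufman, \emph{Fourier--Stieltjes coefficients and continuation of
functions}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{9} (1984), 27--31.

\bibitem{KaufmanWu96}
R.~Kaufman and J.-M. Wu, \emph{On removable sets for quasiconformal
mappings}, Ark. Mat. \textbf{34} (1996), 141--158.

\bibitem{Ntalampekos26}
D.~Ntalampekos, \emph{CNED sets and Sobolev removability}, preprint, 2026,
arXiv:2612.05424.

\bibitem{Vaisala71}
J.~V\"ais\"al\"a, \emph{Lectures on $n$-dimensional quasiconformal
mappings}, Lecture Notes in Math. 229, Springer, 1971.

\end{thebibliography}

\end{document}
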